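\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\fm}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\begin{document}
\title{Serre's problem for determinantal rings}
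\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Quillen-Suslin theorem does not extend to determinantal
rings. Over the integers and over every field of characteristic two, we
construct non-free stably free modules over the generic determinantal rings
defined by minors of size at least four, over all singular Pfaffian rings, and
over the Pl\"ucker rings of all Grassmannians other than projective spaces. We
also show that in characteristic two, Gubeladze's transitivity theorem for
unimodular rows holds for a generic determinantal ring precisely when the
minors have size at most two. The proofs use excision to move the Thom class
of a row, taken in the cohomology of the Witt sheaf, to a vector bundle over a
flag variety, where Serre duality detects it.
\end{abstract}

\maketitle

\section{Introduction}
Quillen \cite{Quillen} and Suslin \cite{Suslin} solved Serre's problem by
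proving that finitely generated projective modules are free over a polynomial
ring with coefficients in a field or a principal ideal domain. Their theorem
raises the question of which singular rings have the same property. A positive
grading makes the spectrum contractible, but this is not enough, since even a
normal graded algebra over a field can have a large Grothendieck group
({\sl cf.} \cite{CHWW}). This paper is about Serre's problem for the graded
rings of classical invariant theory: the generic determinantal rings, the
Pfaffian rings and the Pl\"ucker rings of Grassmannians.

Two large classes of singular rings are known to behave like polynomial rings.
Vorst \cite{Vorst} proved that projective modules are free over the quotients
of polynomial rings by monomial ideals, also called discrete Hodge algebras.
Gubeladze \cite{Gub1} proved the same for normal affine monoid algebras, as
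Anderson had conjectured. He later showed \cite{Gub2} that the elementary group
acts transitively on the unimodular rows of each length at least three over an
affine monoid algebra with coefficients in a field.

The rings that we consider are close to both classes. They are the motivating
examples of the Hodge algebras of De Concini, Eisenbud and Procesi
\cite{DEP}, and hence are flat deformations of rings covered by Vorst's
theorem. The determinantal rings defined by $2$-minors are normal monoid
algebras, so Gubeladze's theorems apply to them. To our knowledge, Serre's
problem has remained open for larger minors, for Pfaffian rings and for
Pl\"ucker rings. We show that its answer is negative for each of the three
families.

Let $B$ be a commutative ring in which $2$ is not a unit, for example $\Z$ or a
field of characteristic two. Let $X$ be a generic $a \times b$ matrix and let
$I_t(X)$ be the ideal of its $t$-minors. Our main result is
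Theorem~\ref{thm:Serre}. It gives a stably free module of rank six with no
non-zero free summand over $B[X]/I_t(X)$ whenever $4 \le t \le \min(a,b)$, and
such a module of rank two over every Pfaffian or Pl\"ucker ring which is not a
polynomial ring. The modules are explicit. For the determinant of size four,
we take the kernel of the unimodular row
\[
(x_{11}x_{33}x_{21},\ x_{31},\ x_{41},\ x_{32},\ x_{42},\ x_{43},\
1 - x_{11}x_{22}x_{33}x_{44}).
\]
For the Pl\"ucker quadric $x_0y_0 + x_1y_1 + x_2y_2 = 0$, we take the kernel of
$(x_0x_1, x_2, 1 - x_0y_0)$. In Corollary~\ref{cor:rows}, we show that over a
field of characteristic two, the transitivity theorem of \cite{Gub2} holds for
the ring defined by $t$-minors if and only if $t \le 2$.

The proof rests on localization and excision for cohomology with supports. A
row which is unimodular on a hypersurface $D$ of an affine space has a Thom
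class supported away from $D$. We show in Section~\ref{section:Thom} that a free
summand of its kernel forces a relation on this class, with supports that still
avoid $D$. By excision, the relation persists when we replace the affine space
by a vector bundle over a flag variety in which $D$ becomes a reduced normal
crossing divisor. The cohomology of the bundle relative to this divisor
vanishes. The localization sequence therefore turns the Thom class into a
relative class defined near the zero section. In Theorem~\ref{thm:nonvanishing},
we take a Taylor coefficient of the relative class and obtain the class of a
point in the top cohomology of a dualizing sheaf, which is not zero.

Several ingredients come from earlier work. The study of projective modules
and unimodular rows through cohomology with coefficients in Witt groups is due
to Barge and Morel \cite{BM}, Morel \cite{Morel} and Fasel \cite{Fasel}, in the
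setting of smooth varieties. The homomorphism that lets us take Taylor
coefficients of Witt classes is Kato's \cite{Kato}. The relative Witt class of
Lemma~\ref{lem:coefficient} is modelled on the Dennis-Stein symbols in the
$K_2$ of the coordinate axes \cite{DK}. The vector bundles over flag varieties
are instances of Kempf's collapsings \cite{Kempf}.

Two cases are not decided here. For the rings defined by $3$-minors, we obtain
a non-elementary unimodular row but no non-free module. We also make no claim
about arbitrary projective modules when $2$ is invertible in $B$. The
hypothesis on $B$ cannot be dropped for our modules:
Example~\ref{exm:sharp} shows that those of rank two are free exactly when $2$
is a unit.

\section{Preliminaries}\label{section:Prelims}
In this section, we fix our notation and collect what we need about cohomology
with supports and the Witt sheaf. All rings are commutative. The letter $k$
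always denotes an algebraically closed field of characteristic two. Smooth
schemes are separated and of finite type over $k$, and all sheaves and
cohomology groups are taken in the Zariski topology.

\begin{defn}\label{defn:rows}
A row $v \in R^m$ over a ring $R$ is {\sl unimodular} if its entries generate
the unit ideal. We then write $P(v)$ for the kernel of $v : R^m \to R$. It is a
stably free module of rank $m-1$. We call $v$ {\sl elementary} if it lies in the
orbit of $(1, 0, \dots , 0)$ under the group $E_m(R)$ generated by the
elementary matrices.
\end{defn}

The formation of $P(v)$ commutes with base change along any ring homomorphism,
and the image of an elementary row is elementary.

\subsection{Cohomology with supports}
Let $\sF$ be an abelian sheaf on a scheme $X$ and let $C \subset X$ be locally
closed. We use two standard properties of the groups $H^i_C(X, \sF)$
({\sl cf.} \cite[\S 1]{Hart}). By {\sl excision}, they do not change when $X$ is
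replaced by an open subset containing $C$. If $C'$ is closed in $C$, there is
the exact {\sl localization sequence}
\begin{equation}\label{eqn:loc}
H^i_{C'}(X, \sF) \to H^i_C(X, \sF) \to H^i_{C - C'}(X, \sF)
\xrightarrow{\partial} H^{i+1}_{C'}(X, \sF).
\end{equation}

Let $g = (g_1, \dots , g_m)$ be a row of functions on $X$ and let $V(g)$ be its
zero set. For $0 \le j \le m$, put
\[
C_j = \{g_1 = \dots = g_j = 0, \ \ g_{j+1} \cdots g_m \neq 0\}.
\]
Then $C_j$ is closed in the locally closed set $C_{j-1} \cup C_j$, with
complement $C_{j-1}$. Composing the $m$ resulting boundary maps, we obtain a
homomorphism
\[
\sF(C_0) = H^0_{C_0}(X, \sF) \to H^m_{V(g)}(X, \sF), \qquad
w \mapsto [w; g_1, \dots , g_m].
\]

\begin{lem}\label{lem:symbol}
These symbols have the following properties. \\
$(i)$ They are natural in $\sF$ and commute with pull-back. \\
$(ii)$ One has $[w; g_1, \dots , g_m] = \partial [w; g_1, \dots , g_{m-1}]$,
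where the second symbol is formed on the open set $\{g_m \neq 0\}$. \\
$(iii)$ If $w$ extends to $\{\prod_{i \neq j} g_i \neq 0\}$ for some $j$, then
$[w; g_1, \dots , g_m] = 0$.
\end{lem}
\begin{proof}
The first two assertions hold by construction. In $(iii)$, the image of $w$ in
$H^{j-1}_{C_{j-1}}(X, \sF)$ comes from $H^{j-1}_{C_{j-1} \cup C_j}(X, \sF)$, so
the next boundary map kills it.
\end{proof}

For a quasi-coherent sheaf, the symbols give the usual \v{C}ech description of
local cohomology.

\subsection{The Witt sheaf}
Let $K$ be a field of characteristic two and let $W(K)$ be its Witt ring of
symmetric bilinear forms. By \cite[Lemma~IV.1.1]{MH}, the additive group of
$W(K)$ is presented by generators $\fm{a}$ for $a \in K^{\times}$ and relations
\begin{equation}\label{eqn:Witt}
\fm{ab^2} = \fm{a}, \qquad 2\fm{a} = 0, \qquad
\fm{a} + \fm{b} = \fm{a+b} + \fm{ab(a+b)},
\end{equation}
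the last one for $a + b \neq 0$. The product is given by
$\fm{a}\fm{b} = \fm{ab}$. A discrete valuation of $K$ with uniformizer $\varpi$
and residue field $\kappa$ defines the residue and specialization maps
${\rm res}, {\rm sp} : W(K) \to W(\kappa)$. For a unit $a$, one has
${\rm sp}\fm{\varpi^j a} = \fm{\ov{a}}$, while ${\rm res}\fm{\varpi^j a}$ equals
$\fm{\ov{a}}$ for odd $j$ and zero for even $j$.

\begin{thm}[Morel, \cite{Morel}]\label{thm:Morel}
There is a sheaf of rings $\W$ on the category of smooth schemes with the
following properties, for every irreducible smooth scheme $X$. \\
$(i)$ The ring $\W(X)$ consists of the elements of $W(k(X))$ with zero residue at
all points of codimension one. The section $\fm{a}$ attached to a unit $a$ on
$X$ is compatible with pull-back. \\
$(ii)$ The kernel of the residue map at a point $x$ of codimension one is
additively generated by the $\fm{a}$ with $a \in \sO_{X,x}^{\times}$. If the
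closure $E$ of $x$ is smooth, the restriction $\W(X) \to \W(E)$ is induced by
the specialization map. \\
$(iii)$ The pull-back $H^i(X, \W) \to H^i(X \times \A^1, \W)$ is bijective for
all $i$.
\end{thm}
\begin{proof}
The sheaf $\W$ is the sheaf ${\mathbf K}^{MW}_{-1}$ of \cite[\S 3.2]{Morel}, which
is defined over any perfect field. See \cite[Lemma~3.10, Theorem~3.22]{Morel}
for its description, and \cite[Corollary~5.43, Theorem~5.46]{Morel} for $(iii)$.
\end{proof}

By Mayer-Vietoris, $(iii)$ also holds for the projection of any vector bundle.
By \eqref{eqn:loc}, it holds with supports. In particular, if $C \subset X$ is
closed, a class in $H^i_{C \times \A^1}(X \times \A^1, \W)$ has the same
restrictions at $0$ and $1$. We refer to these facts as {\sl homotopy
invariance}, and we write $s$ for the coordinate of $\A^1$.

\section{Thom classes of unimodular rows}\label{section:Thom}
In this section, we find a cohomological condition which a row must satisfy if
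it is elementary, or if it has odd length and its kernel has a free summand.

\begin{defn}\label{defn:Thom}
The {\sl Thom class} of a row $g = (g_1, \dots , g_m)$ of functions on a smooth
scheme $X$ is
\[
\Th(g) = [\fm{g_1 \cdots g_m}; g_1, \dots , g_m] \in H^m_{V(g)}(X, \W).
\]
\end{defn}

Thom classes commute with pull-back. If $d_1, \dots , d_m$ are units on $X$, the
definition gives
\begin{equation}\label{eqn:units}
\Th(d_1g_1, \dots , d_mg_m) = \fm{d_1 \cdots d_m} \Th(g).
\end{equation}

\begin{lem}\label{lem:change}
Let $g$ and $h$ be rows of length $m$ on a smooth scheme $X$ with the same zero
set $\Gamma$. Suppose that $h_i = \sum_j T_{ij}g_j$ for a matrix $T$ of functions
on $X$. Suppose also that there are units $d_1, \dots , d_m$ on $X$ such that, at
every point of $\Gamma$, the matrix $T$ is lower triangular with diagonal
entries $d_1, \dots , d_m$. Then $\Th(h) = \fm{d_1 \cdots d_m}\Th(g)$.
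\end{lem}
\begin{proof}
The matrix $T(s) = sT + (1-s)\,{\rm diag}(d_1, \dots , d_m)$ is invertible on an
open neighborhood $\Omega$ of $\Gamma \times \A^1$ in $X \times \A^1$. On
$\Omega$, the row with entries $\sum_j T(s)_{ij}g_j$ has zero set
$\Gamma \times \A^1$. By excision, its Thom class lies in
$H^m_{\Gamma \times \A^1}(X \times \A^1, \W)$. This class restricts to $\Th(h)$ at
$s = 1$ and to the left side of \eqref{eqn:units} at $s = 0$. We conclude by
homotopy invariance.
\end{proof}

For a smooth scheme $X$, we put $X^+ = X \times \G_m$ and write $\lambda$ for the
coordinate of $\G_m$. We use the same notation for subsets of $X$. For
$\theta \in H^i_C(X, \W)$, we put
\[
\theta^+ = (\fm{\lambda} - 1) \cdot {\rm pr}^*(\theta) \in H^i_{C^+}(X^+, \W),
\]
where ${\rm pr} : X^+ \to X$ is the projection.

\begin{prop}\label{prop:obstruction}
Let $A$ be an affine space over $k$, let $f \in \sO(A)$ and let $D = V(f)$. Let
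$v$ be a row of length $m \ge 2$ over $\sO(A)$ whose image $\ov{v}$ over
$R = \sO(A)/(f)$ is unimodular. Assume one of the following. \\
$(i)$ The row $\ov{v}$ is elementary. \\
$(ii)$ The length $m$ is odd and $P(\ov{v})$ has a free summand of rank one. \\
Then there is a closed subset $H$ of $A$, containing $V(v)$ and disjoint from
$D$, such that $\Th(v)^+$ maps to zero in $H^m_{H^+}(A^+, \W)$.
\end{prop}
\begin{proof}
Assume $(i)$. Since elementary matrices lift, there is $g \in E_m(\sO(A))$ such
that the row $h = vg$ satisfies $h_1 \equiv 1$ modulo $f$. Write $g$ as a product
of elementary matrices and multiply their off-diagonal entries by $s$. This
gives an invertible matrix $g(s)$ with $g(0) = 1$ and $g(1) = g$. The row $vg(s)$
has zero set $V(v) \times \A^1$, so $\Th(v) = \Th(h)$. Put $H = V(h_1)$. The zero
set of $(h_1, sh_2, \dots , sh_m)$ lies in $H \times \A^1$. Hence $\Th(h)$ maps to
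$\Th(h_1, 0, \dots , 0)$ in $H^m_H(A, \W)$. The latter class is the symbol of a
section over the empty set, so it vanishes.

Assume $(ii)$. A surjection $P(\ov{v}) \to R$ extends to a linear form $\ov{w}$ on
$R^m$, and the map $(\ov{v}, \ov{w}) : R^m \to R^2$ is then surjective. Lift
$\ov{w}$ to a row $w$ over $\sO(A)$, and let $H$ be the closed set where $v$ and
$w$ are linearly dependent. It contains $V(v)$ and is disjoint from $D$. The
functions $1 + s(\lambda - 1)$ and $s(1-s)$ have no common zero on
$\G_m \times \A^1$. The zero set of the row
\[
\left(1 + s(\lambda - 1)\right) v + s(1-s)\, w
\]
on $A^+ \times \A^1$ therefore lies in $H^+ \times \A^1$. It follows that
$\Th(\lambda v)$ and ${\rm pr}^*\Th(v)$ have the same image in
$H^m_{H^+}(A^+, \W)$. Since $m$ is odd, \eqref{eqn:units} gives
$\Th(\lambda v) = \fm{\lambda}\,{\rm pr}^*\Th(v)$. This proves the proposition.
\end{proof}

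\section{The Frobenius neighborhood of the diagonal}\label{section:Frob}
In this section, we map the Witt sheaf to a coherent sheaf and show that a
certain class in coherent cohomology is non-zero.

For a $k$-algebra $R$, let $R^{(2)} \subset R$ be the subring of squares and put
\[
\sP(R) = R \otimes_{R^{(2)}} R =
(R \otimes_k R)\big/\left(a^2 \otimes 1 - 1 \otimes a^2 \mid a \in R\right).
\]
We write $a$ for $a \otimes 1$ and $a'$ for $1 \otimes a$, so that
$(a')^2 = a^2$. The functor $\sP$ commutes with localization and with tensor
products over $k$.

Let $X$ be a smooth scheme of pure dimension $r$. The relative Frobenius
${\rm Fr} : X \to X^{(2)}$ is finite and flat, and the rings $\sP(R)$ form the
structure sheaf $\sP_X$ of
\[
\wt{X} = X \times_{X^{(2)}} X.
\]
The projections $q_1, q_2 : \wt{X} \to X$ are homeomorphisms, and we regard
sheaves on $\wt{X}$ as sheaves on $X$. The sheaf $\sP_X$ is locally free over
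$\sO_X$ through $q_1$. More precisely, if $u_1, \dots , u_r$ are local parameters
at a closed point $x$ and $\eta_i = u'_i - u_i$, then
\[
\sP_{X,x} = \sO_{X,x}[\eta_1, \dots , \eta_r]/(\eta_1^2, \dots , \eta_r^2).
\]
Let $\sJ \subset \sP_X$ be the ideal of the diagonal. Its sections have square
zero, $\sJ/\sJ^2 = \Omega^1_X$ and $\sJ^{r+1} = 0$. Multiplication thus gives an
isomorphism
\begin{equation}\label{eqn:top}
\omega_X = \wedge^r(\sJ/\sJ^2) \xrightarrow{\cong} \sJ^r, \qquad
du_1 \wedge \dots \wedge du_r \mapsto \eta_1 \cdots \eta_r.
\end{equation}

For fields, the homomorphism in the next lemma is due to Kato \cite{Kato}.

\begin{lem}\label{lem:Kato}
For every smooth scheme $X$, the formula $\epsilon\fm{a} = a'/a$ on function fields
defines a homomorphism of sheaves of rings $\epsilon : \W|_X \to \sP_X$. It
commutes with restriction to smooth divisors.
\end{lem}
\begin{proof}
We may assume that $X$ is irreducible with function field $K$. The formula is
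multiplicative in $a$ and respects the first two relations in
\eqref{eqn:Witt}. For the third, put $x = a'/a$ and $y = b'/b$. Since
$x^2 = y^2 = 1$, the right side of that relation is sent to
\[
\frac{ax + by}{a+b}\,(1 + xy) = \frac{a(x+y) + b(y+x)}{a+b} = x + y.
\]
We thus have a ring homomorphism $\epsilon : W(K) \to \sP(K)$.

Let $w$ be a section of $\W$ over an open set $U$. By
Theorem~\ref{thm:Morel}$(ii)$, at each point of codimension one of $U$ we can
write $w = \sum \fm{a_j}$ with the $a_j$ units at that point. Hence
$\epsilon(w)$ is regular in codimension one. As $\sP_X$ is locally free,
$\epsilon(w)$ is regular on $U$. If the point is the generic point of a smooth
divisor $E$, then $\epsilon(w)|_E$ and $\epsilon(w|_E)$ are both equal to
$\sum \ov{a}'_j/\ov{a}_j$ in $\sP(k(E))$. They coincide because $\sP_E$ is locally
free.
\end{proof}

\begin{prop}\label{prop:point}
Let $Z$ be a connected smooth projective scheme of dimension $r$. Let $N$ be a
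line bundle on $Z$ such that $\omega_Z \otimes N^{-1}$ is a square, and let
$\sL = q_1^*N \otimes q_2^*N^{-1}$. Let $Z_0$ be an affine neighborhood of a closed
point $z$, let $u_1, \dots , u_r$ generate the ideal of $z$ in $\sO(Z_0)$, and let
$e$ generate $\sL$ over $Z_0$. Then
\[
\xi = \left[\frac{u'_1 \cdots u'_r}{u_1 \cdots u_r}\, e;\ u_1, \dots , u_r\right]
\in H^r_{z}(Z, \sL)
\]
has non-zero image in $H^r(Z, \sL)$.
\end{prop}
\begin{proof}
We first show that $\sL$ is a dualizing sheaf of the projective scheme $\wt{Z}$.
Since ${\rm Fr}^*\omega_{Z^{(2)}} \cong \omega_Z^{\otimes 2}$, the relative
dualizing sheaf of ${\rm Fr}$ is $\omega_Z^{-1}$. The map $q_1$ is a flat base
change of ${\rm Fr}$, so
\[
\omega_{\wt{Z}} \cong q_1^*\omega_Z \otimes q_2^*\omega_Z^{-1}.
\]
The square of a line bundle on $Z$ descends to $Z^{(2)}$ and therefore has
isomorphic pull-backs under $q_1$ and $q_2$. The hypothesis on $N$ now gives
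$\omega_{\wt{Z}} \cong \sL$.

The restriction of $\sL$ to the diagonal is trivial, so
$\sJ^r\sL \cong \omega_Z$ by \eqref{eqn:top}. By Serre duality on $\wt{Z}$, the map
\begin{equation}\label{eqn:socle}
H^r(Z, \sJ^r\sL) \to H^r(Z, \sL)
\end{equation}
is dual to the restriction
${\rm Hom}(\sL, \sL) \to {\rm Hom}(\sJ^r\sL, \sL)$, which does not kill the
identity. Hence \eqref{eqn:socle} is non-zero. Its source has dimension one, so
it is injective.

Now expand $\prod u'_i/u_i = \prod (1 + \eta_i/u_i)$. By
Lemma~\ref{lem:symbol}$(iii)$, only the term involving every $\eta_i$ contributes
to $\xi$. Thus $\xi$ comes from the class
\[
\left[\gamma\, \frac{du_1 \wedge \dots \wedge du_r}{u_1 \cdots u_r};\
u_1, \dots , u_r\right] \in H^r_z(Z, \omega_Z) \cong H^r_z(Z, \sJ^r\sL),
\]
where $\gamma$ is a unit on $Z_0$. This class generates the socle
${\rm Ext}^r(k(z), \omega_Z)$ of $H^r_z(Z, \omega_Z)$. The map from this socle to
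$H^r(Z, \omega_Z)$ is Serre dual to the isomorphism $H^0(Z, \sO_Z) \to k(z)$.
Together with the injectivity of \eqref{eqn:socle}, this finishes the proof.
\end{proof}

\section{Relative Witt cohomology of vector bundles}\label{section:Relative}
In this section, we prove the non-vanishing theorem on which our examples
depend. We work with the following data: an irreducible smooth scheme $Z$, an
integer $c \ge 1$, surjections $V_i \to L_i$ from vector bundles to line bundles
on $Z$ for $1 \le i \le c$, an isomorphism
\begin{equation}\label{eqn:trivial}
L_1 \otimes \dots \otimes L_c \cong \sO_Z,
\end{equation}
and a subset $S \subset \{1, \dots , c\}$. We put
$L_S = \bigotimes_{i \in S} L_i$.

Let $p : Y \to Z$ be the total space of $V_1 \oplus \dots \oplus V_c$ and let
$\iota : Z \to Y$ be its zero section. The $i$th surjection defines a section
$\ell_i$ of $p^*L_i$. Its zero scheme $E_i$ is the total space of the subbundle
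obtained by replacing $V_i$ with $V_i^0 = \ker(V_i \to L_i)$. By
\eqref{eqn:trivial}, the product $F = \ell_1 \cdots \ell_c$ is a function on $Y$.
Its zero set $E = \bigcup E_i$ contains $\iota(Z)$. We define a sheaf on $Y$ by
\[
\W_{Y,E} = \ker\Big(\W|_Y \to \bigoplus_i \W|_{E_i}\Big),
\]
where $\W|_{E_i}$ is the Witt sheaf of the smooth scheme $E_i$, extended by zero.
It agrees with $\W$ on $Y - E$.

\begin{lem}\label{lem:acyclic}
One has $H^j(Y, \W_{Y,E}) = 0$ for all $j$.
\end{lem}
\begin{proof}
For $I \subset \{1, \dots , c\}$, put $E_I = \bigcap_{i \in I}E_i$, with
$E_{\emptyset} = Y$. We claim that the complex of restriction maps
\begin{equation}\label{eqn:cube}
\W|_Y \to \bigoplus_{|I| = 1} \W|_{E_I} \to \bigoplus_{|I| = 2} \W|_{E_I} \to
\cdots
\end{equation}
is a resolution of $\W_{Y,E}$. Fix $y \in Y$ and let $I_y = \{i \mid y \in E_i\}$.
Splittings of the maps $V_i \to L_i$ near $p(y)$ give commuting projections
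$\phi_i$ of $Y$ onto $E_i$ over a neighborhood of $p(y)$. For $i \in I_y$, they fix
$y$ and act as commuting idempotents on the stalk $M$ of $\W|_Y$ at $y$. Write
$M = \bigoplus_{J \subset I_y} M_J$, where $\phi_i^*$ acts on $M_J$ by one for
$i \in J$ and by zero otherwise. The stalk of $\W|_{E_I}$ at $y$ is then the
quotient $\bigoplus_{J \supset I} M_J$. So the stalk of \eqref{eqn:cube} is the sum
over $J$ of the augmented cochain complex of the simplex with vertex set $J$,
with coefficients in $M_J$. This summand is acyclic if $J$ is not empty and
lies in degree zero otherwise. The claim follows.

Each $E_I$ is a vector bundle over $Z$, so $H^j(E_I, \W) = H^j(Z, \W)$ by homotopy
invariance. Applying $H^j(Y, -)$ to \eqref{eqn:cube} therefore gives the
augmented cochain complex of a non-empty simplex with coefficients in
$H^j(Z, \W)$. This is acyclic, and the lemma follows from the hypercohomology
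spectral sequence.
\end{proof}

Put $q_{(i)} = q_2$ for $i \in S$ and $q_{(i)} = q_1$ for $i \notin S$. Using
\eqref{eqn:trivial}, we have a line bundle
\begin{equation}\label{eqn:L}
\sL = \bigotimes_{i=1}^c q_{(i)}^*L_i^{-1} \cong q_1^*L_S \otimes q_2^*L_S^{-1}
\end{equation}
on $\wt{Z}$. Let $Z_0 \subset Z$ be a non-empty open set on which the $L_i$ are
trivialized compatibly with \eqref{eqn:trivial}. Then each $\ell_i$ is a function
on $Y_0 = p^{-1}(Z_0)$, linear on the fibers, and it generates
$L_i^{-1} \subset V_i^{\vee}$ over $Z_0$. We put
\[
\sigma = \prod_{i \in S}\ell_i, \qquad \tau = \prod_{i \notin S}\ell_i, \qquad
e = \bigotimes_{i=1}^c q_{(i)}^*\ell_i.
\]
Thus $F = \sigma\tau$ on $Y_0$, and $e$ generates $\sL$ over $Z_0$.

\begin{lem}\label{lem:coefficient}
The element $\alpha = \fm{\sigma}\left(\fm{1-F} - 1\right)$ of $W(k(Y))$ is a
section of $\W_{Y,E}$ over $Y_0 \cap \{F \neq 1\}$. There is a homomorphism of
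sheaves
\[
\mu : \iota^{-1}\W_{Y,E} \to \sL
\]
such that $\mu(\fm{\beta}\alpha) = (\beta'/\beta)\, e$ for every unit $\beta$ on an
open subset of $Z_0$.
\end{lem}
\begin{proof}
On $Y_0 \cap \{F \neq 1\}$, the function $1-F$ is a unit and $\sigma$ is a unit
away from $E$. At the generic point of $E_i$, the unit $1-F$ has value one.
Hence $\fm{\sigma(1-F)}$ and $\fm{\sigma}$ have the same residue and the same
specialization there. The first assertion follows from
Theorem~\ref{thm:Morel}.

To construct $\mu$, put $\sN_i = q_{(i)}^*V_i^{\vee}$ and consider the
$\sP_Z$-algebra
\[
\sA = \bigotimes_{i=1}^c (\sP_Z \oplus \sN_i), \qquad \sN_i^2 = 0,
\]
where the tensor product is over $\sP_Z$. Since the characteristic is two, every
section of the augmentation ideal of $\sA$ has square zero. For $j = 1, 2$,
define a ring homomorphism
\[
\rho_j : p_*\sO_Y = {\rm Sym}\Big(\bigoplus_i V_i^{\vee}\Big) \to \sA
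\]
as follows. On $\sO_Z$ it is $q_j^*$. On $V_i^{\vee}$ it is the canonical map to
$\sN_i$ if $q_{(i)} = q_j$, and it is zero otherwise. A function which is a unit
at a point of $\iota(Z)$ is sent to a unit there, so $\rho_j$ extends to
$\iota^{-1}\sO_Y$. Moreover, $\rho_1(g)^2 = (\iota^*g)^2 = \rho_2(g)^2$ for every
$g$. We thus obtain a ring homomorphism
\[
\rho : \iota^{-1}\sP_Y \to \sA, \qquad \rho(gh') = \rho_1(g)\rho_2(h).
\]
Let $\rho^{\rm top}$ be its component in $\sN_1 \otimes \dots \otimes \sN_c$.

The same construction applies to $E_i$, with $V_i^0$ in place of $V_i$, and the
two are compatible with restriction. If $w$ is a section of
$\iota^{-1}\W_{Y,E}$, then $\epsilon(w)$ restricts to zero on $E_i$ by
Lemma~\ref{lem:Kato}. So $\rho^{\rm top}(\epsilon(w))$ vanishes when the factor
$\sN_i$ is replaced by its quotient $q_{(i)}^*(V_i^0)^{\vee}$. The kernel of this
quotient map is the local direct summand $q_{(i)}^*L_i^{-1}$. As this holds for
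every $i$, the section $\rho^{\rm top}(\epsilon(w))$ lies in $\sL$. We define
$\mu = \rho^{\rm top} \circ \epsilon$.

It remains to compute. Using $(\sigma')^2 = \sigma^2$, we find
\[
\epsilon(\alpha) = \frac{\sigma'}{\sigma} \cdot \frac{F + F'}{1 + F}
= \frac{\sigma'\tau + \sigma\tau'}{1 + F}.
\]
By definition, $\rho(\sigma'\tau) = e$. Each of the $c \ge 1$ factors of
$\sigma\tau'$ is sent to zero, so $\rho(\sigma\tau') = 0$. Finally, $\rho(F)$ lies
in the augmentation ideal, which annihilates $e$. Hence
$\rho(\epsilon(\alpha)) = e$. Since $\rho(\beta'/\beta) = \beta'/\beta$, the formula
for $\mu$ follows.
\end{proof}

Suppose now that $Z$ is projective of dimension $r$, that $Z_0$ is affine, and
that $u_1, \dots , u_r$ generate the ideal of a closed point $z$ in $\sO(Z_0)$. Let
$\Phi = p^{-1}(z)$ and $\Gamma = \Phi \cap \{F = 1\}$. Since $\sigma$ is a unit on
the neighborhood $Y_0 - E$ of $\Gamma$, excision allows us to define
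\begin{equation}\label{eqn:theta}
\theta = \fm{\sigma}\Th(u_1, \dots , u_r, 1-F) \in H^{r+1}_{\Gamma}(Y, \W).
\end{equation}

\begin{thm}[\textbf{Non-vanishing}]\label{thm:nonvanishing}
Assume that $\omega_Z \otimes L_S^{-1}$ is a square. Let $H$ be any closed subset
of $Y$ which contains $\Gamma$ and is disjoint from $E$. Then $\theta^+$ has
non-zero image in $H^{r+1}_{H^+}(Y^+, \W)$.
\end{thm}
\begin{proof}
We pull our data back to $Z^+$ and apply the two preceding lemmas there. Write
$\sF = \W_{Y^+, E^+}$ and let $\sL^+$ be the line bundle \eqref{eqn:L} for $Z^+$. By
Lemma~\ref{lem:coefficient},
\[
w = (\fm{\lambda} - 1)\fm{u_1 \cdots u_r}\,\alpha
\]
is a section of $\sF$ over the open subset of $Y_0^+$ where
$u_1 \cdots u_r(1-F) \neq 0$. Forming its symbol on $Y_0^+ \cap \{F \neq 1\}$, we get
\[
y = [w; u_1, \dots , u_r] \in H^r_{\Phi^+ - \Gamma^+}(Y^+, \sF).
\]
Consider the commutative diagram of boundary maps
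\[
\xymatrix{
H^r_{\Phi^+ - \Gamma^+}(Y^+, \sF) \ar[r]^{\partial} \ar[d] &
H^{r+1}_{\Gamma^+}(Y^+, \sF) \ar[d] \\
H^r(Y^+ - H^+, \sF) \ar[r]^{\partial} & H^{r+1}_{H^+}(Y^+, \sF).}
\]
The bottom map is injective by Lemma~\ref{lem:acyclic}. Since $H$ is disjoint
from $E$, excision lets us replace $\sF$ by $\W$ in the right column.

We have $\partial y = [w; u_1, \dots , u_r, 1-F]$ by
Lemma~\ref{lem:symbol}$(ii)$, and we may compute this symbol on $Y_0^+ - E^+$.
There
\[
w = (\fm{\lambda} - 1)\fm{\sigma}
\left(\fm{u_1 \cdots u_r(1-F)} - \fm{u_1 \cdots u_r}\right).
\]
The second term extends across $\{F = 1\}$ and contributes nothing, by
Lemma~\ref{lem:symbol}$(iii)$. Hence $\partial y = \theta^+$. It is therefore
enough to show that the image $\ov{y}$ of $y$ in $H^r(Y^+ - H^+, \sF)$ is non-zero.

The zero section lies in $E^+$ and hence in $Y^+ - H^+$. So we can form
$\mu(\iota^*\ov{y}) \in H^r(Z^+, \sL^+)$. By Lemmas~\ref{lem:symbol}$(i)$ and
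\ref{lem:coefficient}, this class is the image of
\[
\left[\Big(\frac{\lambda'}{\lambda} - 1\Big)
\frac{u'_1 \cdots u'_r}{u_1 \cdots u_r}\, e;\ u_1, \dots , u_r\right]
\in H^r_{\{z\} \times \G_m}(Z^+, \sL^+).
\]
Now $\wt{Z^+} = \wt{Z} \times \wt{\G}_m$, and $\sL^+$ is the pull-back of $\sL$. Flat
base change gives
\[
H^r(Z^+, \sL^+) = H^r(Z, \sL) \otimes_k
k[\lambda^{\pm 1}, \lambda']/(\lambda' - \lambda)^2.
\]
Our class is $\ov{\xi} \otimes (\lambda'/\lambda - 1)$, where $\ov{\xi}$ is the image
of the class $\xi$ of Proposition~\ref{prop:point} for $N = L_S$. Both factors
are non-zero, and the theorem follows.
\end{proof}

\section{The determinant and the split quadric}\label{section:Hypersurfaces}
In this section, we apply Theorem~\ref{thm:nonvanishing} to two families of
hypersurfaces. Each consists of a polynomial $f$ with integer coefficients and
a row
\begin{equation}\label{eqn:row}
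v = (\chi g_1,\ g_2,\ \dots ,\ g_r,\ 1 - \delta),
\end{equation}
where $\chi$ divides $\delta$ and $f \equiv \delta$ modulo $(g_1, \dots , g_r)$.

For the {\sl determinant of size} $n \ge 2$, we take $f = \det(x_{ij})$ and
$r = n(n-1)/2$. The functions $g_1, \dots , g_r$ are the entries $x_{ij}$ with
$i > j$, listed column by column starting with $x_{21}$, and
\[
\delta = x_{11}x_{22} \cdots x_{nn}, \qquad
\chi = \prod_{n-j \ {\rm odd}} x_{jj}.
\]
For the {\sl split quadric}, we take any $r \ge 1$ and
\[
f = x_0y_0 + \dots + x_ry_r, \qquad g_i = x_i, \qquad \delta = x_0y_0, \qquad
\chi = x_0.
\]

In both cases, $\chi$ is a unit modulo the entries of $v$. So all the $g_i$
vanish and $f = \delta = 1$ modulo these entries. It follows that $v$ is
unimodular modulo $f$, over any ring of coefficients.

\begin{prop}\label{prop:model}
Let $(f, v)$ belong to one of these families, let $A$ be the affine space over $k$
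with the corresponding coordinates, and let $D = V(f)$. If $H \subset A$ is closed,
contains $V(v)$ and is disjoint from $D$, then $\Th(v)^+$ has non-zero image in
$H^{r+1}_{H^+}(A^+, \W)$.
\end{prop}
\begin{proof}
We shall give data as in Theorem~\ref{thm:nonvanishing} and a morphism
$\pi : Y \to A$ with the following properties: $\pi^*f = F$, the map
$Y - E \to A - D$ is an isomorphism, $\pi^{-1}(V(v)) = \Gamma$, and
$\pi^*\Th(v) = \theta$. This suffices. Indeed, $\pi^{-1}(H)$ is then closed in $Y$
and disjoint from $E$, and excision identifies $H^{r+1}_{H^+}(A^+, \W)$ with
$H^{r+1}_{\pi^{-1}(H)^+}(Y^+, \W)$.

For the determinant, let $Z$ be the variety of complete flags in $k^n$, which has
dimension $r$. Let $V_1 \subset \dots \subset V_n = \sO_Z^n$ be the tautological
bundles and let $L_i = V_i/V_{i-1}$, with $V_0 = 0$. The determinant of $\sO_Z^n$
gives \eqref{eqn:trivial}. Since
\[
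\omega_Z \cong \bigotimes_{j < i}\left(L_j \otimes L_i^{-1}\right)
= \bigotimes_j L_j^{\otimes (n+1-2j)} \cong \bigotimes_j L_j^{\otimes (-2j)}
\]
is a square, we take $S = \emptyset$, so that $\sigma = 1$. A point of $Y$ is a flag
together with a matrix whose $i$th column lies in the $i$th subspace for every
$i$. Let $\pi$ forget the flag. Then $\pi^*f = F$, and $\pi$ is an isomorphism
over $A - D$ because the columns of an invertible matrix determine the flag.

Let $z$ be the standard flag. Let $Z_0$ be the open set of flags spanned by the
columns of a lower unitriangular matrix $u$, with the coordinates $u_{ij}$
($i > j$) listed column by column. We trivialize $L_i$ by the $i$th column of
$u$. On $Y_0$ we have $(x_{ij}) = ub$, where $b$ is an arbitrary upper triangular
matrix, and $\ell_i = b_{ii}$. Both $V(v)$ and $\pi(\Gamma)$ are the set of upper
triangular matrices of determinant one. For $i > j$, we have
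\[
x_{ij} = \ell_j u_{ij} + \sum_{l < j} b_{lj}u_{il}.
\]
Also $1 - \delta = (1-F) + (F - \delta)$, and $F - \delta$ lies in the ideal generated
by the $u_{ij}$. Along $\Gamma$, the function $\chi$ agrees with
$\wt{\chi} = \prod_{n-j \ {\rm odd}}\ell_j$. So Lemma~\ref{lem:change} applies on
$Y_0 - E$ to the rows $((u_{ij}), 1-F)$ and $\pi^*v$, with units whose product is
\[
\wt{\chi} \cdot \prod_{j=1}^n \ell_j^{\,n-j}.
\]
This product is a square, and hence $\pi^*\Th(v) = \theta$.

For the quadric, let $Z = {\mathbb P}^r$ be the space of lines in $k^{r+1}$. Let
$V_1 = L_1 = \sO(-1)$, and let $V_2 = (k^{r+1})^{\vee} \otimes \sO_Z \to L_2 = \sO(1)$
be the restriction of linear forms. A point of $Y$ consists of a line, a vector
$x$ on it and a linear form $y$ on $k^{r+1}$. Let $\pi$ forget the line. Then
$\pi^*f = y(x) = F$, and $\pi$ is an isomorphism over $\{x \neq 0\}$, which contains
$A - D$. As $\omega_Z = \sO(-r-1)$, we take $S = \{1\}$ if $r$ is even and
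$S = \emptyset$ if $r$ is odd.

Let $Z_0$ be the set of lines spanned by a vector $(1, u_1, \dots , u_r)$, and use
this vector to trivialize $L_1$ and $L_2$. Let $z$ be the origin of $Z_0$. On $Y_0$
we have $\ell_1 = x_0$, so $\fm{\sigma} = \fm{x_0^{r+1}}$ in both cases. Moreover,
\[
x_i = x_0u_i \ \ (1 \le i \le r), \qquad
1 - x_0y_0 = (1-F) + \sum_{i=1}^r x_0y_iu_i.
\]
Both $V(v)$ and $\pi(\Gamma)$ are given by $x_1 = \dots = x_r = 0$ and $x_0y_0 = 1$.
Lemma~\ref{lem:change} applies on $Y_0 - E$ with the units
$x_0^2, x_0, \dots , x_0, 1$. Their product is $x_0^{r+1}$, so again
$\pi^*\Th(v) = \theta$.
\end{proof}

\begin{thm}\label{thm:hypersurface}
Let $B$ be a ring in which $2$ is not a unit. Let $(f, v)$ belong to one of the
two families above, and let $R$ be the quotient by $f$ of the corresponding
polynomial ring over $B$. Then $v$ is not elementary over $R$. If $r$ is even, the
stably free $R$-module $P(v)$ of rank $r$ has no non-zero free summand.
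\end{thm}
\begin{proof}
Some maximal ideal of $B$ contains $2$, so $B$ maps to an algebraically closed
field $k$ of characteristic two. By base change, it is enough to treat $B = k$.
If either assertion failed, Proposition~\ref{prop:obstruction} would give a
closed set $H$ contradicting Proposition~\ref{prop:model}.
\end{proof}

\section{Serre's problem and other consequences}\label{section:Consequences}
In this section, we pass from the two hypersurfaces to the rings of classical
invariant theory. We refer to \cite{BV} and \cite{DEP} for the basic properties
of these rings. Fix a ring $B$.

For $1 \le t \le \min(a,b)$, the {\sl determinantal ring} $R_t(a,b)$ is
$B[X]/I_t(X)$, where $X$ is a generic $a \times b$ matrix. For $2 \le 2t \le a$, the
{\sl Pfaffian ring} $Q_t(a)$ is the quotient of $B[X]$ by the Pfaffians of size
$2t$, where $X$ is a generic alternating $a \times a$ matrix. The {\sl Pl\"ucker
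ring} $G(d,n)$ is the $B$-subalgebra of $B[X]$ generated by the maximal minors of
a generic $d \times n$ matrix. Note that
\begin{equation}\label{eqn:Klein}
Q_2(4) \cong G(2,4) \cong
B[x_0, x_1, x_2, y_0, y_1, y_2]/(x_0y_0 + x_1y_1 + x_2y_2).
\end{equation}
A ring $R'$ is a {\sl retract} of $R$ if its identity map factors through $R$.

\begin{lem}\label{lem:retract}
$(i)$ If $1 \le n \le t \le \min(a,b)$, then $R_n(n,n)$ is a retract of
$R_t(a,b)$. \\
$(ii)$ If $4 \le 2t \le a$, then $Q_2(4)$ is a retract of $Q_t(a)$. \\
$(iii)$ If $2 \le d \le n-2$, then $G(2,4)$ is a retract of $G(d,n)$.
\end{lem}
\begin{proof}
For $(i)$, put $h = t-n$ and let $\Delta_j$ denote the upper left $j$-minor of $X$,
with $\Delta_0 = 1$. Let $X^{\flat}$ be the $n \times n$ matrix whose $(i,j)$ entry is
the minor of $X$ with rows $1, \dots , h, h+i$ and columns $1, \dots , h, h+j$.
Sylvester's identity says that $\det X^{\flat} = \Delta_h^{n-1}\Delta_t$. Sending the
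generic $n \times n$ matrix $M$ to $X^{\flat}$ therefore defines a map
$R_n(n,n) \to R_t(a,b)$. A left inverse sends $X$ to the block diagonal matrix
${\rm diag}(1_h, M)$, padded with zeros.

For $(ii)$, put $h = 2t-4$ and let $X_j$ denote the upper left $j \times j$ block of
$X$. Let $X^{\flat}$ be the alternating $4 \times 4$ matrix whose $(i,j)$ entry, for
$i < j$, is the Pfaffian of $X$ on the indices $1, \dots , h, h+i, h+j$. After
inverting $\Pf(X_h)$ in $\Z[X]$, we have $X^{\flat} = \Pf(X_h)\, C$ and
$\Pf(X_{2t}) = \Pf(X_h)\Pf(C)$, where $C$ is the Schur complement of $X_h$ in
$X_{2t}$. Hence $\Pf(X^{\flat}) = \Pf(X_h)\Pf(X_{2t})$ in $\Z[X]$. Sending the generic
alternating $4 \times 4$ matrix $M$ to $X^{\flat}$ thus defines a map
$Q_2(4) \to Q_t(a)$. A left inverse sends $X$ to the block sum of $t-2$ copies of
$\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0\end{smallmatrix}\right)$, the matrix $M$
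and a zero matrix.

For $(iii)$, the six maximal minors with columns $i, j, 5, \dots , d+2$, where
$1 \le i < j \le 4$, satisfy the three-term Pl\"ucker relation. They define a map
$G(2,4) \to G(d,n)$. Now specialize $X$ to ${\rm diag}(M, 1_{d-2})$, padded with zero
columns, where $M$ is a generic $2 \times 4$ matrix. This sends the six minors to
the corresponding minors of $M$ and all other maximal minors to zero, so it
gives a left inverse.
\end{proof}

\begin{thm}[\textbf{Serre's problem}]\label{thm:Serre}
Let $B$ be a ring in which $2$ is not a unit. Each of the following rings has a
stably free module, of the indicated rank, with no non-zero free summand. \\
$(i)$ The determinantal ring $R_t(a,b)$ for $4 \le t \le \min(a,b)$, with rank six.
More generally, the rank $n(n-1)/2$ occurs for every $n$ with $4 \le n \le t$ and
$n \equiv 0, 1 \pmod 4$. \\
$(ii)$ The Pfaffian ring $Q_t(a)$ for $4 \le 2t \le a$, with rank two. \\
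$(iii)$ The Pl\"ucker ring $G(d,n)$ for $2 \le d \le n-2$, with rank two. \\
In particular, each of them has a finitely generated projective module of
constant rank which is not free.
\end{thm}
\begin{proof}
Suppose that the composite $R' \to R \to R'$ is the identity, and let $P$ be a
stably free $R'$-module with no non-zero free summand. Then $P \otimes_{R'} R$ has
the same properties, since its base change to $R'$ is $P$. The number $n(n-1)/2$
is even when $n \equiv 0, 1 \pmod 4$. So $(i)$ follows from
Lemma~\ref{lem:retract} and Theorem~\ref{thm:hypersurface} for the determinant of
size $n$. In view of \eqref{eqn:Klein}, the other two assertions follow in the
same way from the split quadric with $r = 2$.
\end{proof}

\begin{cor}\label{cor:rows}
Let $B$ be a field of characteristic two and let $R = R_t(a,b)$, where
$1 \le t \le \min(a,b)$. Then $E_m(R)$ acts transitively on the unimodular rows of
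length $m$ for every $m \ge 3$ if and only if $t \le 2$.
\end{cor}
\begin{proof}
By \cite[Theorem~1.1]{Gub2}, this action is transitive for all $m \ge 3$ over the
algebra of any commutative cancellative monoid with coefficients in a field.
This covers $R_1(a,b) = B$ and the Segre ring $R_2(a,b)$. If $t \ge 3$, then
$R_3(3,3)$ is a retract of $R$. By Theorem~\ref{thm:hypersurface}, the unimodular
row
\[
(x_{22}x_{21},\ x_{31},\ x_{32},\ 1 - x_{11}x_{22}x_{33})
\]
is not elementary over $R_3(3,3)$. Hence its image over $R$ is not elementary.
\end{proof}

\begin{exm}\label{exm:sharp}
Both the factor $\chi$ in \eqref{eqn:row} and a hypothesis on the coefficients
are needed in Theorem~\ref{thm:hypersurface}. Let $B$ be any ring and let $R$ be
one of our hypersurface rings over $B$. In $R$, the element $\delta$ lies in the
ideal $(g_1, \dots , g_r)$. So the row $(g_1, \dots , g_r, 1-\delta)$, with $\chi$
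omitted, is elementary.

Since $\chi$ divides $\delta$, we also have
$\delta^2 \in (\chi g_1, g_2, \dots , g_r)$. If $N = r!$ is a unit in $B$, elementary
operations therefore transform $v$ into
\[
\left(\chi g_1,\ g_2,\ \dots ,\ g_r,\ (1 - \delta/N)^N\right).
\]
By Suslin's theorem ({\sl cf.} \cite[Theorem~III.4.1]{Lam}), a unimodular row of
length $r+1$ in which one entry is an $r!$-th power is a row of an invertible
matrix. The case $r = 2$ is also due to Swan and Towber \cite{ST}. Thus $P(v)$ is
free whenever $r!$ is a unit in $B$. In particular, the modules of rank two
constructed in Theorem~\ref{thm:Serre}, which make sense over every $B$, are free
if and only if $2$ is a unit in $B$.
\end{exm}

\begin{thebibliography}{99}

\bibitem{BM} J. Barge, F. Morel, {\sl Groupe de Chow des cycles orient\'es et
classe d'Euler des fibr\'es vectoriels}, C. R. Acad. Sci. Paris S\'er. I Math.
{\bf 330} (2000), 287--290.

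\bibitem{BV} W. Bruns, U. Vetter, {\sl Determinantal rings}, Lecture Notes in
Math. {\bf 1327}, Springer, 1988.

\bibitem{CHWW} G. Corti\~nas, C. Haesemeyer, M. Walker, C. Weibel, {\sl
$K$-theory of cones of smooth varieties}, J. Algebraic Geom. {\bf 22} (2013),
13--34.

\bibitem{DEP} C. De Concini, D. Eisenbud, C. Procesi, {\sl Hodge algebras},
Ast\'erisque {\bf 91}, 1982.

\bibitem{DK} R. K. Dennis, M. Krusemeyer, {\sl $K_2(A[X,Y]/(XY))$, a problem of
Swan, and related computations}, J. Pure Appl. Algebra {\bf 15} (1979),
125--148.

\bibitem{Fasel} J. Fasel, {\sl Some remarks on orbit sets of unimodular rows},
Comment. Math. Helv. {\bf 86} (2011), 13--39.

\bibitem{Gub1} J. Gubeladze, {\sl Anderson's conjecture and the maximal monoid
class over which projective modules are free}, Math. USSR-Sb. {\bf 63} (1989),
165--180.

\bibitem{Gub2} J. Gubeladze, {\sl Unimodular rows over monoid rings}, Adv. Math.
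{\bf 337} (2018), 193--215; arXiv:1706.04364.

\bibitem{Hart} R. Hartshorne, {\sl Local cohomology (a seminar given by
A. Grothendieck)}, Lecture Notes in Math. {\bf 41}, Springer, 1967.

\bibitem{Kato} K. Kato, {\sl Symmetric bilinear forms, quadratic forms and
Milnor $K$-theory in characteristic two}, Invent. Math. {\bf 66} (1982),
493--510.

\bibitem{Kempf} G. Kempf, {\sl On the collapsing of homogeneous bundles},
Invent. Math. {\bf 37} (1976), 229--239.

\bibitem{Lam} T. Y. Lam, {\sl Serre's problem on projective modules}, Springer
Monographs in Mathematics, Springer, 2006.

\bibitem{MH} J. Milnor, D. Husemoller, {\sl Symmetric bilinear forms}, Ergeb.
Math. Grenzgeb. {\bf 73}, Springer, 1973.

\bibitem{Morel} F. Morel, {\sl $\A^1$-algebraic topology over a field}, Lecture
Notes in Math. {\bf 2052}, Springer, 2012.

\bibitem{Quillen} D. Quillen, {\sl Projective modules over polynomial rings},
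Invent. Math. {\bf 36} (1976), 167--171.

\bibitem{Suslin} A. Suslin, {\sl Projective modules over polynomial rings are
free}, Soviet Math. Dokl. {\bf 17} (1976), 1160--1164.

\bibitem{ST} R. Swan, J. Towber, {\sl A class of projective modules which are
nearly free}, J. Algebra {\bf 36} (1975), 427--434.

\bibitem{Vorst} T. Vorst, {\sl The Serre problem for discrete Hodge algebras},
Math. Z. {\bf 184} (1983), 425--433.

\end{thebibliography}

\end{document}
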